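\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\bfk}{\mathbf k}
\newcommand{\OO}{\mathscr O}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\simto}{\xrightarrow{\,\sim\,}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}

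\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Framed sheaves and Quot schemes via extension of the framing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cazzaniga and Ricolfi identified the moduli space of sheaves on $\BP^m$ framed along a hyperplane, for $m\geq 3$, with a Quot scheme of points of $\BA^m$. We give an elementary proof of their theorem, including the case of the plane, over an arbitrary field. For $m\geq 3$, the framing of any family extends uniquely to a map to the trivial bundle, and the cokernel of this map is the required family of quotients.
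\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\subsection*{Key words} Framed sheaves, Quot schemes, flat families.

\subsection*{2020 MSC} 14C05, 14D20.

\section{Introduction}

The subject of this note is the comparison between \emph{framed sheaves} on projective space and \emph{finite length quotients} of a free sheaf on affine space. Let $\bfk$ be a field and let $D\subset\BP^m$ be a hyperplane, with complement $\BA^m$. A \emph{framing} of a torsion free sheaf $E$ of rank $r$ on $\BP^m$ is a trivialisation $E|_D\simto\OO_D^{\oplus r}$. We write $\Fr_{r,n}(\BP^m)$ for the moduli functor of framed sheaves with Chern character $(r,0,\ldots,0,-n)$. If $\OO^{\oplus r}\onto Q$ is a quotient of length $n$ supported in $\BA^m$, its kernel coincides with $\OO^{\oplus r}$ near $D$ and so carries a framing. This defines a morphism
\[
\eta\colon \Quot_{\BA^m}(\OO^{\oplus r},n)\to \Fr_{r,n}(\BP^m).
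\]

Our purpose is to give a short proof of the following statement, which is Theorem~\ref{thm:body} below.

\begin{thm}\label{thm:main}
For all $m\geq 2$, $r\geq 1$ and $n\geq 0$, the morphism $\eta$ is a monomorphism. It is an isomorphism precisely when $m\geq 3$, or $r=1$, or $n=0$.
\end{thm}

For $\bfk$ algebraically closed of characteristic $0$, this is the main theorem of Cazzaniga and Ricolfi \cite{CR}, with two small changes. They state that $\eta$ is injective, which is weaker than being a monomorphism. Their list of isomorphisms also omits the degenerate case $m=2$, $r\geq 2$, $n=0$, where both sides are a reduced point.

The proof rests on one question: given a family $(\sE,\Phi)$ of framed sheaves, is $\Phi$ the restriction of a homomorphism
\[
u\colon \sE\to\OO^{\oplus r}\,?
\]
Any such $u$ is injective with flat cokernel (Proposition~\ref{prop:fibre}). Hence $\eta$ is injective if $u$ is unique, and surjective if $u$ exists. Uniqueness follows from $\HH^0(\sE^\vee(-1))=0$, and existence for $m\geq 3$ from $\HH^1(\sE^\vee(-1))=0$. Both vanishings can be checked directly over an affine base (Proposition~\ref{prop:extension}). For $m\geq 3$ this is the whole argument. Its only inputs are the cohomology of $\OO(j)$ and the local criterion for flatness. On the plane we add a determinant construction in rank one, the degenerate case $n=0$, and an explicit bundle for which $u$ does not exist.

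\smallbreak
The proof in \cite{CR} for $m\geq 3$ has three stages. Bijectivity on closed points is deduced from the Abe--Yoshinaga splitting criterion for reflexive sheaves \cite{AY}. Framed sheaves are shown to be stable framed modules, so that the construction of Huybrechts--Lehn \cite{HL} provides a moduli scheme. Finally, $\eta$ is shown to be \'etale by a comparison of tangent-obstruction theories. For $m=2$, known results on the geometry of the two moduli spaces are invoked \cite{Nakajima}. None of these ingredients is used here, and for $m\geq 3$ the representability of $\Fr_{r,n}(\BP^m)$ comes out as a consequence. We know of no other proof of the full theorem. An approach through monads, suggested by Henni, is mentioned in \cite{CR}, and it would also rely on \cite{AY}. Among later works, Arbesfeld--Kool--Lim \cite{AKL} construct framed moduli spaces in arbitrary dimension, again through framed modules. Guimar\~aes--Jardim \cite[Rem.~3.3]{GJ} expect results like that of \cite{CR} for other pairs of a variety and a divisor; our argument gives one in Section~\ref{sec:ample}.

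\smallbreak
The techniques we use are classical. The induction on the twist in Proposition~\ref{prop:extension} is the one behind Horrocks' restriction criterion \cite[Ch.~I, \S2.3]{OSS}, of which \cite{AY} is the reflexive version. It starts from a vanishing of Enriques--Severi--Zariski type, cf.~\cite[Cor.~III.7.8]{Hartshorne}. For a single framed sheaf $E$, the closely related vanishing of $\Hom(E,\OO(-D))$ and $\Ext^1(E,\OO(-D))$ already appears in \cite{CR}, where it is obtained by Serre duality and serves to compare tangent and obstruction spaces. What we add is the observation that, when phrased for the dual sheaf, the vanishing holds over any noetherian ring and produces the inverse of $\eta$ by itself. Mapping a rank one family to its determinant is a well known device, see e.g.~\cite[Lemma~6.13]{Kollar}. The vanishings used for $n=0$ are standard \cite[Ch.~2]{Nakajima}, and Example~\ref{ex:bundle} is an instance of Serre's construction \cite[Ch.~I, \S5]{OSS}.

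\section{Framed sheaves and quotients in families}

Here we state the two textbook facts on which the proof is based, and we define the moduli functors and the morphism $\eta$.

Throughout, $m\geq 2$, $r\geq 1$ and $n\geq 0$ are fixed, and $t$ is a linear form defining $D$. Base schemes $B$ are locally noetherian over $\bfk$. We put $\BP^m_B=\BP^m\times_{\bfk}B$ and $D_B=D\times_{\bfk}B$. A subscript $b\in B$ denotes restriction to the fibre over $b$.

\subsection{Cohomology and flatness}

\begin{fact}[{\cite[Thm.~III.5.1]{Hartshorne}}]\label{fact:coh}
Let $A$ be a noetherian ring and $d\geq 1$. Then $\HH^0(\BP^d_A,\OO)=A$, and $\HH^0(\BP^d_A,\OO(j))=0$ for $j<0$. Moreover, $\HH^1(\BP^d_A,\OO(j))=0$ if $d\geq 2$ or $j\geq 0$.
\end{fact}

\begin{fact}[{\cite[Thm.~22.5]{Matsumura}}]\label{fact:flat}
Let $u\colon\sF\to\sG$ be a map of coherent sheaves defined near a point $x\in\BP^m_B$ lying over $b\in B$, with $\sG$ flat over $B$. If $u_b$ is injective at $x$, then $u$ is injective at $x$ and $\coker u$ is $B$-flat at $x$.
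\end{fact}

Combining this with Nakayama's lemma, we see that if $u_b$ is bijective at $x$, then $u$ is an isomorphism near $x$. In particular, by lifting a basis,
\begin{equation}\label{eq:free}
\text{a $B$-flat coherent sheaf $\sG$ is free near $x$ as soon as $\sG_b$ is free at $x$.}
\end{equation}

\subsection{The two moduli functors}

By Riemann--Roch, a sheaf $E$ on $\BP^m$ has Chern character $(r,0,\ldots,0,-n)$ exactly when its Hilbert polynomial is
\begin{equation}\label{eq:hilb}
\chi(E(j))=r\chi(\OO(j))-n.
\end{equation}

\begin{definition}\label{def:family}
A \emph{framed family} over $B$ is a pair $(\sE,\Phi)$. Here $\sE$ is a $B$-flat coherent sheaf on $\BP^m_B$ whose fibres are torsion free and satisfy \eqref{eq:hilb}, and $\Phi\colon\sE|_{D_B}\simto\OO_{D_B}^{\oplus r}$ is an isomorphism. The functor $\Fr_{r,n}(\BP^m)$ assigns to $B$ the set of framed families, up to isomorphisms compatible with the framings.
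\end{definition}

\begin{lemma}\label{lemma:free}
If $(\sE,\Phi)$ is a framed family, then $\sE$ is locally free near $D_B$.
\end{lemma}

\begin{proof}
Let $x\in D_B$ lie over $b$. The stalk of $\sE_b$ at $x$ is a module of rank $r$ over a domain. By the framing and Nakayama's lemma it is generated by $r$ elements, so it is free. Now apply \eqref{eq:free}.
\end{proof}

A $B$-point of $\Quot_{\BA^m}(\OO^{\oplus r},n)$ is a coherent quotient $\OO^{\oplus r}\onto\sQ$ on $\BP^m_B$ which is flat over $B$, has fibres of length $n$, and has support disjoint from $D_B$. Quotients with the same kernel are identified. Let $i\colon\sE\into\OO^{\oplus r}$ be the kernel. As $\sQ$ is flat, so is $\sE$, and $\sE_b$ is the kernel of $\OO^{\oplus r}\onto\sQ_b$. Thus $\sE_b$ is torsion free and satisfies \eqref{eq:hilb}. Since $i$ is an isomorphism near $D_B$, we may set
\[
\eta_B\bigl[\OO^{\oplus r}\onto\sQ\bigr]=\bigl(\sE,\,i|_{D_B}\bigr).
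\]
This commutes with base change, again because $\sQ$ is flat. It is the morphism $\eta$ of \cite{CR}.

We prove Theorem~\ref{thm:main} for the functors. The moduli space in \cite{CR} is a scheme of finite type representing $\Fr_{r,n}(\BP^m)$, so the statement for schemes is the same, by Yoneda's lemma.

\section{Extensions of the framing and Quot schemes}

This section contains the proof of Theorem~\ref{thm:main}. We describe the fibres of $\eta$ in terms of extensions of the framing, and then decide when extensions exist. The case $m\geq 3$ is complete at the end of Section~\ref{sec:dual}.

\subsection{The fibres of the comparison map}

\begin{definition}
Let $(\sE,\Phi)$ be a framed family over $B$. An \emph{extension} of $\Phi$ is a homomorphism $u\colon\sE\to\OO^{\oplus r}$ on $\BP^m_B$ such that $u|_{D_B}=\Phi$.
\end{definition}

\begin{prop}\label{prop:fibre}
The assignment $u\mapsto[\OO^{\oplus r}\onto\coker u]$ maps the set of extensions of $\Phi$ onto the fibre of $\eta_B$ over $(\sE,\Phi)$.
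\end{prop}

\begin{proof}
Let $u$ be an extension and put $\sQ=\coker u$. Then $\sQ|_{D_B}=\coker\Phi=0$, so the support of $\sQ$ misses $D_B$. Each $u_b\colon\sE_b\to\OO^{\oplus r}$ is therefore a generically surjective map between sheaves of rank $r$. Its kernel is a torsion subsheaf of $\sE_b$, hence zero. By Fact~\ref{fact:flat}, $u$ is injective and $\sQ$ is flat over $B$. By \eqref{eq:hilb}, each $\sQ_b$ has length $n$. So $\sQ$ is a $B$-point of the Quot scheme, and $u$ identifies $(\sE,\Phi)$ with the image of this point under $\eta_B$.

Conversely, take a quotient in the fibre, with kernel $i\colon\sE'\into\OO^{\oplus r}$. There is an isomorphism $\theta\colon\sE\simto\sE'$ with $(i\circ\theta)|_{D_B}=\Phi$. Then $i\circ\theta$ is an extension whose cokernel is the given quotient.
\end{proof}

\subsection{Cohomology of the dual sheaf}\label{sec:dual}

\begin{prop}\label{prop:extension}
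Let $(\sE,\Phi)$ be a framed family over $B$. Then $\Phi$ has at most one extension. If $m\geq 3$, it has exactly one.
\end{prop}

\begin{proof}
Uniqueness is local on $B$, and once it is known, local extensions glue. So we may assume that $B$ is affine. Put $\sF=\sE^\vee=\mathscr Hom(\sE,\OO)$. We first show that
\begin{equation}\label{eq:start}
\HH^0(\sF(j))=\HH^1(\sF(j))=0\qquad\text{for } j\ll 0.
\end{equation}
Choose a presentation $\sL_1\to\sL_0\to\sE\to 0$ by finite sums of line bundles $\OO(a)$. Dualising gives an exact sequence
\[
0\to\sF\to\sL_0^\vee\to\sC\to 0,\qquad \sC\subset\sL_1^\vee.
\]
For $j\ll0$, the groups $\HH^0(\sL_0^\vee(j))$, $\HH^1(\sL_0^\vee(j))$ and $\HH^0(\sC(j))\subset\HH^0(\sL_1^\vee(j))$ vanish by Fact~\ref{fact:coh}. The long exact sequence gives \eqref{eq:start}.

By Lemma~\ref{lemma:free}, $\sF$ is locally free near $D_B$, and $\sF|_{D_B}=(\sE|_{D_B})^\vee\cong\OO_{D_B}^{\oplus r}$. Hence there are exact sequences
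\begin{equation}\label{eq:restriction}
0\to\sF(j-1)\xrightarrow{\ t\ }\sF(j)\to\OO_{D_B}(j)^{\oplus r}\to 0.
\end{equation}
Let $q=0$, or let $q=1$ and $m\geq 3$. Since $D_B\cong\BP^{m-1}_B$, we have $\HH^q(\OO_{D_B}(j))=0$ for all $j<0$. Thus $\HH^q(\sF(j-1))\to\HH^q(\sF(j))$ is surjective for all $j<0$. Ascending from \eqref{eq:start}, we obtain $\HH^q(\sF(-1))=0$.

Now \eqref{eq:restriction} with $j=0$ gives an exact sequence
\[
\HH^0(\sF(-1))\to\Hom(\sE,\OO)\to\Hom(\sE|_{D_B},\OO_{D_B})\to\HH^1(\sF(-1)),
\]
whose middle map is restriction to $D_B$. This map is therefore injective, and it is bijective if $m\geq 3$. Apply this to the $r$ components of $\Phi$.
\end{proof}

\subsection{The projective plane}

When $D$ is a line, $\HH^1(\OO_D(j))$ is nonzero for $j\leq -2$, and the existence of extensions depends on $r$ and $n$.

\begin{example}\label{ex:bundle}
Let $m=2$, $r\geq 2$ and $n\geq 1$, and take homogeneous coordinates $x,y,t$. Define $V$ by
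\[
0\to\OO(-n-1)\xrightarrow{(x,\;y^n,\;t^{n+1})}\OO(-n)\oplus\OO(-1)\oplus\OO\to V\to 0.
\]
The three forms have no common zero, so $V$ is a vector bundle, and the sequence gives $\ch(V)=(2,0,-n)$. On $D$ the third form vanishes, while the cokernel of $(x,y^n)$ is a line bundle of degree $0$. Hence $V|_D\cong\OO_D^{\oplus 2}$, and $E=V\oplus\OO^{\oplus (r-2)}$ admits a framing.

This framing has no extension $u$. Indeed, $\det u$ would be a section of $(\det E)^\vee\cong\OO$ which is nonzero on $D$, hence a nonzero constant. Then $E\cong\OO^{\oplus r}$, contradicting $n\geq 1$.
\end{example}

\begin{prop}\label{prop:plane}
Let $m=2$, and suppose that $r=1$ or $n=0$. Then for every framed family $(\sE,\Phi)$, the framing $\Phi$ has an extension.
\end{prop}

\begin{proof}
By uniqueness we may work locally on $B$, which we take to be affine. It suffices to find a map $v\colon\sE\to\sM$ which is an isomorphism near $D_B$, where $\sM$ is a $B$-flat coherent sheaf with all fibres isomorphic to $\OO^{\oplus r}$. To see this, fix $b\in B$. Since $\HH^1(\sM_b)=0$, a basis of $\HH^0(\sM_b)$ lifts to sections of $\sM$ over a neighbourhood of $b$, by cohomology and base change \cite[Thm.~III.12.11]{Hartshorne}. These sections trivialise $\sM$ near the fibre over $b$, by Fact~\ref{fact:flat} and Nakayama's lemma. As $\BP^2_B\to B$ is proper, we may shrink $B$ and assume $\sM=\OO^{\oplus r}$. Then $g=\Phi\circ(v|_{D_B})^{-1}$ is a matrix with entries in $\HH^0(\OO_{D_B})=\HH^0(\OO_B)$, and $g\circ v$ extends $\Phi$.

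\smallskip
\emph{The case $r=1$.} Choose an exact sequence $0\to\sK\to\sL\to\sE\to 0$ with $\sL$ locally free of rank $N$. Then $\sK$ is $B$-flat and $\sK_b=\ker(\sL_b\to\sE_b)$. A torsion free sheaf on a smooth surface has homological dimension at most $1$, so $\sK_b$ is locally free. By \eqref{eq:free}, $\sK$ is locally free of rank $N-1$. The map
\[
\sL\to\sM:=\mathscr Hom\bigl(\Lambda^{N-1}\sK,\Lambda^N\sL\bigr),\qquad s\mapsto(\omega\mapsto\omega\wedge s),
\]
kills $\sK$, so it induces $v\colon\sE\to\sM$. Near $D_B$ the sequence splits locally, by Lemma~\ref{lemma:free}, so $v$ is an isomorphism there. Each line bundle $\sM_b$ is thus trivial on a line, and hence trivial.

\smallskip
\emph{The case $n=0$.} We show that every fibre $E=\sE_b$ is trivial, so that we can take $v$ to be the identity. Consider the sequences
\[
0\to E(j-1)\xrightarrow{\ t\ }E(j)\to\OO_D(j)^{\oplus r}\to 0.
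\]
For $j>0$ they give injections $\HH^2(E(j-1))\into\HH^2(E(j))$. So $\HH^2(E)=0$ by Serre vanishing, and $h^0(E)\geq\chi(E)=r$. For $j\leq 0$ they show that a section of $E$ vanishing on $D$ is divisible by every power of $t$. Such a section is zero near $D$, hence zero, as $E$ is torsion free. Therefore $\HH^0(E)\to\HH^0(\OO_D^{\oplus r})$ is injective, and so bijective. The evaluation map $\OO^{\oplus r}\to E$ is then an isomorphism near $D$, hence injective. By \eqref{eq:hilb} its cokernel has Hilbert polynomial $0$, so $E\cong\OO^{\oplus r}$.
\end{proof}

\subsection{The comparison theorem}

It remains to put the pieces together.

\begin{theorem}\label{thm:body}
Let $\bfk$ be a field, and let $m\geq 2$, $r\geq 1$, $n\geq 0$. Then
\[
\eta\colon\Quot_{\BA^m}(\OO^{\oplus r},n)\to\Fr_{r,n}(\BP^m)
\]
is a monomorphism. It is an isomorphism if $m\geq 3$, or $r=1$, or $n=0$. In all other cases it is not surjective on $\bfk$-points.
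\end{theorem}

\begin{proof}
By Propositions~\ref{prop:fibre} and~\ref{prop:extension}, the fibre of $\eta_B$ over $(\sE,\Phi)$ has one element if $\Phi$ has an extension, and is empty otherwise. So $\eta_B$ is injective for every $B$. Extensions always exist when $m\geq 3$, by Proposition~\ref{prop:extension}. They also exist when $m=2$ and $r=1$ or $n=0$, by Proposition~\ref{prop:plane}. In the remaining cases, Example~\ref{ex:bundle} gives a $\bfk$-point with empty fibre.
\end{proof}

\section{Framings along other ample divisors}\label{sec:ample}

We close by noting that the argument for $m\geq 3$ uses very little about projective space. This section is not needed for Theorem~\ref{thm:main}.

Let $\bfk$ be algebraically closed of characteristic $0$. Let $Y$ be a smooth connected projective variety, and let $D\subset Y$ be an effective ample divisor, possibly singular or nonreduced. Set $\OO(1)=\OO_Y(D)$. Define $\Fr_{r,n}(Y,D)$ and $\eta$ as before, with $Y$ in place of $\BP^m$ in \eqref{eq:hilb} and in Definition~\ref{def:family}.

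\begin{corollary}
If $\dim Y\geq 3$, then $\eta\colon\Quot_{Y\setminus D}(\OO^{\oplus r},n)\to\Fr_{r,n}(Y,D)$ is an isomorphism.
\end{corollary}

\begin{proof}
Lemma~\ref{lemma:free} and Proposition~\ref{prop:fibre} hold with the same proofs. The proof of Proposition~\ref{prop:extension} needs a presentation by sums of line bundles $\OO(a)$, which exists because $D$ is ample. Beyond this, it needs only that $\HH^0$ and $\HH^1$ of $\OO_{Y\times B}(j)$ and of $\OO_{D_B}(j)$ vanish for $j<0$ and $B$ affine. By flat base change it is enough to check this over $\bfk$. Kodaira vanishing gives $\HH^q(Y,\OO(j))=0$ for $q\leq 2$ and $j<0$. The vanishing on $D$ then follows from the sequence $0\to\OO(j-1)\to\OO(j)\to\OO_D(j)\to 0$.
\end{proof}

\end{document}
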